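\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weyl's law for sub-Riemannian Steklov eigenvalues]
{Weyl's law for sub-Riemannian Steklov eigenvalues on domains with characteristic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded domain in an equiregular sub-Riemannian manifold of Hausdorff dimension $Q\ge3$. We prove a Weyl law of order $Q-1$ for the Steklov eigenvalues of the sub-Laplacian, allowing the boundary to have characteristic points. In step two the law holds on every $C^{1,1}$ domain, and in the Heisenberg groups its coefficient is an explicit multiple of the horizontal perimeter. In every manifold of higher step it fails for some smooth domain. In arbitrary step we determine exactly the $C^2$ domains on which it holds stably under perturbation of the boundary.
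\end{abstract}

\maketitle

\section{Introduction}

The growth rate of the eigenvalues of a boundary value problem usually records a dimension, and the leading coefficient records a volume. For subelliptic operators this principle is well understood when the spectral parameter appears in the equation (see \cite{Me}, \cite{CHT}). Here we treat the case in which it appears in the boundary condition.

Let $M$ be a connected smooth $n$-manifold with a smooth positive measure $\omega$, and let $\D\subset TM$ be a smooth subbundle of rank $m$ with a smooth inner product. Put $\D^0=0$, $\D^1=\D$ and $\D^{j+1}=\D^j+[\D,\D^j]$. We assume that the structure is \emph{equiregular}: each $\D^j$ is a subbundle, and $\D^s=TM$ for a least integer $s$, called the \emph{step}. The Hausdorff dimension of the Carnot--Carath\'eodory distance $d$ is
\[
Q=\sum_{j=1}^s j\,(\operatorname{rank}\D^j-\operatorname{rank}\D^{j-1}).
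\]
We assume $Q\ge3$, which excludes only Riemannian curves and surfaces. We write $\nabla$ for the horizontal gradient and $\Delta=\operatorname{div}_\omega\nabla$ for the sub-Laplacian.

Throughout, $\Omega=\{\phi>0\}$ is connected and relatively compact, $\phi$ is at least $C^1$, and $d\phi\ne0$ on $\{\phi=0\}=\partial\Omega\neq\emptyset$. The regularity of $\partial\Omega$ means that of $\phi$. A point of $\partial\Omega$ is \emph{characteristic} if $\nabla\phi$ vanishes there. Let $dS=\omega/d\phi$ be the Leray measure on $\partial\Omega$. The \emph{horizontal perimeter measure} $dP=|\nabla\phi|\,dS$ does not depend on the choice of $\phi$, and the horizontal normal $\nu=-\nabla\phi/|\nabla\phi|$ is defined $P$-almost everywhere. For a weight $\rho\ge0$, the Steklov problem is
\begin{equation}\label{steklov}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\langle\nabla u,\nu\rangle=\sigma\rho u&\text{on }\partial\Omega .
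\end{cases}
\end{equation}
Its energy is $\E(u)=\int_\Omega|\nabla u|^2d\omega$. Let $\Lip(\bar\Omega)$ be the space of real functions on $\bar\Omega$ that are Lipschitz in local coordinates. The counting function is defined variationally, over subspaces $L\subset\Lip(\bar\Omega)$, by
\begin{equation}\label{count}
N(\sigma,\rho)=\sup\Big\{\dim L:\ \E(u)<\sigma\int\rho u^2dP\ \text{ for all }u\in L\setminus\{0\}\Big\}.
\end{equation}
Under the hypotheses of Theorem \ref{main} below the spectrum is discrete, and $N(\sigma,\rho)$ is the number of eigenvalues $0=\sigma_1\le\sigma_2\le\cdots$ of \eqref{steklov} that are less than $\sigma$ (see Section 3).

In the Riemannian case $\D=TM$, with $\omega$ the Riemannian volume, Sandgren \cite{Sa} proved that
\begin{equation}\label{sandgren}
N(\sigma,\rho)\sim\frac{b_{n-1}}{(2\pi)^{n-1}}\,\sigma^{n-1}\int_{\partial\Omega}\rho^{n-1}dP ,
\end{equation}
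where $b_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. Formula \eqref{sandgren} was extended to surfaces with rough boundary by Karpukhin, Lagac\'e and Polterovich \cite{KLP}, and to Lipschitz domains of any dimension by Rozenblum \cite{Ro}. For the equation $-\Delta u=\lambda u$ in the equiregular case, M\'etivier \cite{Me} obtained a Weyl law of order $\lambda^{Q/2}$. Singular structures are treated by Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT}. On the boundary side, Danielli, Garofalo and Nhieu \cite{DGN} developed the theory of traces with respect to $P$, and upper bounds for Steklov eigenvalues on the Heisenberg group are the subject of the recent preprint \cite{UB}. We are not aware of an asymptotic formula for \eqref{steklov} when $s\geq 2$, even for a bounded domain in the first Heisenberg group.

There are two difficulties. First, the coefficients cannot be frozen at the level of quadratic forms. The difference between a horizontal field and its nilpotent approximation contains non-horizontal derivatives, which the energy does not control. Second, characteristic points cannot be ignored. In a Heisenberg group every smooth boundary diffeomorphic to a sphere has them, and in higher step a single one can destroy the discreteness of the spectrum.

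To describe such points, let $\phi\in C^2$ and let $p$ be characteristic. For horizontal fields $V,W$, the number
\[
H_p(V,W)=VW\phi(p)
\]
depends only on $V(p)$ and $W(p)$. The bilinear form $H_p$ is symmetric exactly when $\D^2_p\subset T_p\partial\Omega$. We call $p$ \emph{cuspidal} if $H_p$ is symmetric and negative definite, and \emph{weakly cuspidal} if it is symmetric and negative semidefinite. Our main result is the following.

\begin{theorem}\label{main}
Suppose that either
\begin{enumerate}
\item[(a)] $s\le2$ and $\partial\Omega$ is $C^{1,1}$, or
\item[(b)] $s$ is arbitrary, and $\partial\Omega$ is $C^2$ and has no weakly cuspidal point.
\end{enumerate}
Then, for every $0\le\rho\in L^{Q-1}(P)$,
\begin{equation}\label{weyl}
\lim_{\sigma\to\infty}\frac{N(\sigma,\rho)}{\sigma^{Q-1}}=\int_{\partial\Omega}\kappa\,\rho^{Q-1}\,dP .
\end{equation}
The function $\kappa$ is positive, bounded and continuous on the non-characteristic part of $\partial\Omega$. Its value at $y$ depends only on $\nu(y)$ and on the tangent Carnot group at $y$, with its metric and Haar measure.
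\end{theorem}

\begin{theorem}\label{cusp}
If $\partial\Omega$ is $C^2$ and has a cuspidal point, then $N(\sigma,1)=\infty$ for every $\sigma>0$.
\end{theorem}

\begin{corollary}\label{dich}
Let $\rho=1$. Say that Weyl's law holds on $\Omega$ if $\sigma^{1-Q}N(\sigma,1)$ has a finite limit.
\begin{enumerate}
\item[(i)] Weyl's law holds on all smooth domains in $M$ if and only if $s\le2$.
\item[(ii)] Let $\phi\in C^2$. Weyl's law holds on all sufficiently small $C^2$ perturbations of $\Omega$ if and only if $\partial\Omega$ has no weakly cuspidal point.
\end{enumerate}
\end{corollary}

The Heisenberg group $\HH^k$ is $\R^{2k+1}$ with Lebesgue measure and the orthonormal horizontal frame $\partial_{x_j}$, $\partial_{y_j}+x_j\partial_z$, $1\le j\le k$. Here $Q=2k+2$. For $e\ge0$ put
\begin{equation}\label{fe}
f_e(t)=\inf\Big\{\int_t^\infty\big(v'(x)^2+(x^2+e)v(x)^2\big)dx:\ v(t)=1\Big\}.
\end{equation}
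In terms of Weber's parabolic cylinder function, $f_e(t)=-\frac{d}{dt}\log D_{-(e+1)/2}(\sqrt2\,t)$.

\begin{corollary}\label{heis}
For every bounded $C^{1,1}$ domain in $\HH^k$ and $\rho=1$,
\[
\sigma_j\sim\Big(\frac{j}{\kappa_k\,P(\partial\Omega)}\Big)^{1/(2k+1)}\qquad\text{as }j\to\infty,
\]
where
\begin{equation}\label{kappak}
\kappa_k=\frac{4}{(2k+1)(2\pi)^{k+1}}\sum_{\alpha\in\mathbb N_0^{k-1}}\int_\R f_{2|\alpha|+k-1}(t)^{-2k-1}\,dt .
\end{equation}
For $k=1$ the sum consists of the single term $\int_\R f_0^{-3}dt$. In particular, the Steklov spectrum determines the horizontal perimeter.
\end{corollary}

We deduce Theorem \ref{main} from a criterion that is valid for all $C^1$ domains. Put $q=2(Q-1)/(Q-2)$.

\begin{theorem}\label{crit}
Let $\partial\Omega$ be $C^1$. If
\begin{equation}\label{T}
\|u\|_{L^q(P)}^2\le C\big(\E(u)+\|u\|^2_{L^2(P)}\big)\qquad\text{for all }u\in\Lip(\bar\Omega),
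\end{equation}
then the conclusions of Theorem \ref{main} hold. If \eqref{T} fails, then $N(1,\rho)=\infty$ for some $0\le\rho\in L^{Q-1}(P)$.
\end{theorem}

The proof runs as follows. We pack a boundary layer with small cylinders and bound the counting function from both sides by sums over them. For the Laplacian this technique is Sandgren's \cite{Sa}, and Liu \cite{Liu} carried it out for the bi-Laplacian. Our cylinders have size $R/\sigma$, with $R$ large but fixed. Each then carries a bounded number of eigenvalues, so it can be compared with the tangent group by compactness, without any inequality between the two energies. The cylinders need not tile the layer, so we use several widely separated values of $R$. What remains uncovered, including a neighborhood of the characteristic set, is controlled by a Cwikel--Lieb--Rozenblum bound and the perturbation argument of Birman and Solomyak \cite{BS}.

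Section 2 proves \eqref{T} under the hypotheses of Theorem \ref{main}, and Section 3 derives its spectral consequences. In Section 4 we separate variables on a Heisenberg cylinder. Section 5 treats the small boundary cylinders, and Section 6 contains the proofs of the results stated above.

\section{Trace lemmas}

A local frame $X_1,\dots,X_n$ is \emph{adapted}, with weights $1=w_1\le\dots\le w_n=s$, if the $X_j$ with $w_j\le i$ span $\D^i$ for each $i$ and $X_1,\dots,X_m$ are orthonormal. We write $e^{tY}$ or $\exp(tY)$ for the flow of a vector field $Y$, and $B(x,r)$ for the balls of $d$.

We use two standard results. Both hold uniformly for $x$ in a compact set and for small $r,\zeta,t$. By Nagel, Stein and Wainger \cite{NSW},
\begin{equation}\label{nsw}
\begin{gathered}
cr^Q\le\omega(B(x,r))\le Cr^Q,\qquad d(x,e^{tT}x)\le C|t|^{1/2},\\
d\Big(x,\exp\Big(\sum_j\zeta_jX_j\Big)x\Big)\le C\max_j|\zeta_j|^{1/w_j},
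\end{gathered}
\end{equation}
where $T$ is any fixed smooth section of $\D^2$. By Jerison \cite{Je}, if $B=B(x,r)$ and $u_B$ is the mean of $u$ over $B$, then
\begin{equation}\label{jer}
\int_B|u-u_B|^2d\omega\le Cr^2\int_B|\nabla u|^2d\omega .
\end{equation}

In this section we assume (a) or (b) of Theorem \ref{main}. In Carnot groups of step two, \eqref{T} follows from \cite{DGN} and the work of Monti and Morbidelli \cite{MM}. Under (a), Lemma \ref{ahl} is due to Capogna and Garofalo \cite{CG}. We give direct proofs covering all our cases.

Near each $p\in\partial\Omega$ one of the following holds, with $c>0$:
\begin{enumerate}
\item[(A)] $T\phi\ge c$ for a smooth section $T$ of $\D^2$;
\item[(B)] $\phi$ is $C^2$, and $Z_i^2\phi\ge c$ for smooth unit fields $Z_1,\dots,Z_m$ spanning $\D$.
\end{enumerate}
Indeed, (A) holds unless $\D^2_p\subset T_p\partial\Omega$. In the latter case we are in (b), and $H_p$ is symmetric but not negative semidefinite. The cone $\{v:H_p(v,v)>0\}$ is then open and nonempty, so it contains a basis.

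Cover $\partial\Omega$ by finitely many such patches, each with an orthonormal frame $X_1,\dots,X_m$. Choose $\Lambda\ge1$ so that the vector $(X_1\phi,\dots,X_m\phi)$ is $\Lambda$-Lipschitz for $d$ on each patch. Choose $r_0$ and $\phi_0$, with $\sqrt{\phi_0}$ much smaller than $r_0$, so that $B(x,r_0)$ lies in one patch whenever $0\le\phi(x)\le2\phi_0$. If $\nabla\phi(x)\neq0$, let $Y_x$ be the unit field $|\nabla\phi(x)|^{-1}\sum_{j\le m}(X_j\phi)(x)\,X_j$ on that patch.

\begin{lemma}\label{ahl}
We have $P(B(x,r))\le Cr^{Q-1}$ for all $x\in\partial\Omega$ and $r>0$.
\end{lemma}

\begin{proof}
Since $P$ is finite, we may take $r$ small. Put $F=B(x,r)\cap\partial\Omega$. Suppose that the arcs $e^{tY}z$, with $z\in F$ and $|t|\le\tau$, stay in $B(x,Cr)$, and that $\phi$ is strictly monotone or strictly convex along each of them. Then $(t,z)\mapsto e^{tY}z$ is at most two-to-one on $[0,\tau]\times F$. Its Jacobian with respect to $dt\,dS$ and $\omega$ is comparable to $|Y\phi(z)|$. The area formula and \eqref{nsw} give
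\begin{equation}\label{flux}
\tau\int_F|Y\phi|\,dS\le Cr^Q .
\end{equation}
In case (B), apply \eqref{flux} with $Y=Z_i$ and $\tau=r$, and sum over $i$.

In case (A), put $a=|\nabla\phi(x)|$. If $a\ge4\Lambda r$, then $Y_x\phi\ge a/2\ge|\nabla\phi|/3$ on $B(x,2r)$, and we take $Y=Y_x$, $\tau=r$. If $a<4\Lambda r$, then $|\nabla\phi|\le5\Lambda r$ on $F$, while $Y=T$ and $\tau=r^2$ give $S(F)\le Cr^{Q-2}$.
\end{proof}

On $\{0<\phi\le2\phi_0\}$ define
\[
b=\max\big\{|\nabla\phi|,\,10\sqrt{\Lambda\phi}\big\},\qquad
\ell=\frac\phi b=\min\Big\{\frac{\phi}{|\nabla\phi|},\,\frac{\sqrt\phi}{10\sqrt\Lambda}\Big\}.
\]

\begin{lemma}\label{step}
The ball $B(x,\ell(x)/2)$ lies in $\{\phi\ge\phi(x)/3\}$. Moreover, there is $\gamma>1$ such that, whenever $0<\phi(x)\le\phi_0$, some point $x'$ satisfies
\[
d(x,x')\le\ell(x)/4,\qquad \phi(x')\le2\phi(x),\qquad \gamma\ell(x)\le\ell(x')\le2\ell(x).
\]
\end{lemma}

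\begin{proof}
Unprimed quantities are evaluated at $x$ and primed ones at $x'$. Write $a=|\nabla\phi|$. Since $\Lambda\ell\le b/100$, the inequality $d(x,x')\le t\ell$ with $t\le1/2$ implies
\[
|a'-a|\le tb/100,\qquad |\phi'-\phi|\le1.01\,t\phi .
\]
This gives the first assertion. For $t=1/4$ it gives $\phi'\le1.26\,\phi$ and $b'\ge0.86\,b$, hence $\ell'\le2\ell$.

Suppose that $a\ge b/2$, and let $x'=e^{\ell Y_x/4}x$. Along the way $Y_x\phi\ge0.49\,b$, so $\phi'\ge1.12\,\phi$. Since $a'\le1.01\,b$, both entries in the minimum defining $\ell'$ are at least $1.05\,\ell$.

Suppose that $a<b/2$, so that $\phi=100\Lambda\ell^2$. In case (A) let $x'=e^{c_1\ell^2T}x$, with $c_1$ so small that $d(x,x')\le\ell/4$. In case (B) let $x'=e^{\pm\ell Z_1/4}x$, with the sign for which $\pm Z_1\phi(x)\ge0$. In both cases $\phi'\ge(1+c_2)\phi$ for a fixed $c_2>0$. Also $a'<b\le10\sqrt{\Lambda\phi'}$. Hence $\ell'=\sqrt{\phi'}/(10\sqrt\Lambda)\ge\sqrt{1+c_2}\,\ell$.
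\end{proof}

\begin{lemma}\label{trace}
The inequality \eqref{T} holds.
\end{lemma}

\begin{proof}
We use chains of balls and Maz'ya's truncation method, as in \cite{HK}. Let $K=\{\phi\ge\phi_0/3\}$. Since $\Omega$ is connected, \eqref{jer} applied to finitely many overlapping balls gives a number $c_u$ with $\int_K|u-c_u|^2d\omega\le C\E(u)$. We may assume $\E(u)>0$. For $x\in\partial\Omega$ put
\[
G(x)=\sup_{r>0}r^{1-Q}\int_{B(x,r)\cap\Omega}|\nabla u|^2d\omega .
\]
Then $G\ge c\,\E(u)$. By Lemma \ref{ahl} and the $5r$-covering lemma, $P(G>\lambda)\le C\E(u)/\lambda$.

Fix $x\in\partial\Omega$ and a nearby point $x_0\in\Omega$. Iterate Lemma \ref{step} to obtain $x_0,\dots,x_h$, stopping as soon as $\phi(x_h)>\phi_0$. This happens because $\ell_j=\ell(x_j)$ grows geometrically. The balls $B_j=B(x_j,\ell_j/2)$ lie in $\Omega$, and $B_j\cap B_{j+1}\supset B(x_j,\ell_j/4)$. Further, $d(x_0,x_j)\le C\ell_j$, and $B_h$ is a ball in $K$ with radius bounded below. By \eqref{nsw} and \eqref{jer},
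\[
|u_{B_0}-c_u|\le C\E(u)^{1/2}+C\sum_{j=0}^h\ell_j^{1-Q/2}\Big(\int_{B_j}|\nabla u|^2d\omega\Big)^{1/2}.
\]
The terms with $\ell_j\le d(x,x_0)$ contribute at most $C\|\nabla u\|_\infty d(x,x_0)$. For the others $B_j\subset B(x,C\ell_j)$, so the $j$-th term is at most
\[
C\min\big\{\ell_j^{1/2}G(x)^{1/2},\ \ell_j^{1-Q/2}\E(u)^{1/2}\big\}.
\]
Split the sum at $\ell_j^{Q-1}=\E(u)/G(x)$ and let $x_0\to x$. We obtain
$|u(x)-c_u|\le CG(x)^{1/q}\E(u)^{1/2-1/q}$. Therefore
\begin{equation}\label{weak}
t^qP(|u-c_u|\ge t)\le C\E(u)^{q/2}\qquad(t>0).
\end{equation}

Let $\mu$ be a median of $u$ with respect to $P$. Put $v=(u-\mu)_+$ and $v_j=\min\{(v-2^j)_+,2^j\}$ for $j\in\mathbb Z$. The set $\{v_j=0\}$ has at least half of the total $P$-measure, and $\{v_j=2^j\}=\{v\ge2^{j+1}\}$ has at most half. One of these two sets lies in $\{|v_j-c_{v_j}|\ge2^{j-1}\}$. Thus \eqref{weak} gives $2^{jq}P(v\ge2^{j+1})\le C\E(v_j)^{q/2}$. Since $q\ge2$ and $\sum_j\E(v_j)\le\E(u)$, summation yields $\|v\|_{L^q(P)}^2\le C\E(u)$. The same holds for $(u-\mu)_-$. Finally, $\mu^2P(\partial\Omega)\le2\|u\|_{L^2(P)}^2$.
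\end{proof}

\section{The Dirichlet-to-Neumann form and its eigenvalues}

The \emph{index} of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. The index of a sum is at most the sum of the indices. We need the following abstract Cwikel--Lieb--Rozenblum inequality.

\begin{proposition}[Levin and Solomyak \cite{LS}; Frank, Lieb and Seiringer \cite{FLS}]\label{clr}
Let $\mathfrak t$ be a densely defined, closed, non-negative form on the real $L^2$ space of a $\sigma$-finite measure. Suppose that the maps $f\mapsto|f|$ and $f\mapsto\min\{f,1\}$ preserve its domain and do not increase it. If $a>1$ and $\mathfrak t(f)\ge c\|f\|^2_{2a/(a-1)}$ with $c>0$, then for $0\le V\in L^a$ the index of $\mathfrak t(f)-\int Vf^2$ is at most $e^{a-1}c^{-a}\int V^a$.
\end{proposition}

\begin{lemma}\label{bound}
Let $\partial\Omega$ be $C^1$ and assume \eqref{T}. There is a constant $C_0$ such that, for all $0\le\rho,\rho'\in L^{Q-1}(P)$, $\sigma>0$ and $0<\vartheta<1$,
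\begin{gather}
N(\sigma,\rho)\le C_0+C_0\,\sigma^{Q-1}\int\rho^{Q-1}dP,\label{b1}\\
N(\sigma,\rho)\le N\Big(\frac\sigma{1-\vartheta},\rho'\Big)+C_0+C_0\Big(\frac\sigma\vartheta\Big)^{Q-1}\int(\rho-\rho')_+^{Q-1}dP.\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
We define the Dirichlet-to-Neumann form as in \cite{AE}. Let $\mathcal V$ be the Hilbert space completion of $\Lip(\bar\Omega)$ for $\E(u)+\|u\|_{L^2(P)}^2$. Restriction to the boundary extends to a bounded map $\operatorname{tr}:\mathcal V\to L^2(P)$ with dense range. On this range put
\[
\mathfrak q(f)=\min\{\E(u):u\in\mathcal V,\ \operatorname{tr}u=f\}.
\]
With the form norm, the domain of $\mathfrak q$ is isometric to $\mathcal V/\ker\operatorname{tr}$. Hence $\mathfrak q$ is closed.

Let $F$ be $1$-Lipschitz with $F(0)=0$, and let Lipschitz functions $u_l$ converge in $\mathcal V$ to the minimizer for $f$. The sequence $F(u_l)$ is bounded in $\mathcal V$. A weak limit point has trace $F(f)$ and energy at most $\mathfrak q(f)$. Thus $\mathfrak q(F(f))\le\mathfrak q(f)$.

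By \eqref{T}, Proposition \ref{clr} applies to $\mathfrak t=\mathfrak q+\|\cdot\|^2_{L^2(P)}$ with $a=Q-1$. By \eqref{T} and H\"older's inequality, $\int\rho u^2dP$ is continuous on $\mathcal V$. So $N(\sigma,\rho)$ equals the index of $\mathfrak q(f)-\sigma\int\rho f^2dP$, and the choice $V=1+\sigma\rho$ proves \eqref{b1}. Finally,
\[
\E(u)-\sigma\!\int\!\rho u^2dP\ge\Big[(1-\vartheta)\E(u)-\sigma\!\int\!\rho'u^2dP\Big]+\Big[\vartheta\E(u)-\sigma\!\int\!(\rho-\rho')_+u^2dP\Big].
\]
Now \eqref{b2} follows from \eqref{b1} and the subadditivity of the index.
\end{proof}

Since $N(\sigma,\rho)$ is finite for every $\sigma$, the min-max principle shows that the weak form of \eqref{steklov} has discrete spectrum, with counting function \eqref{count}. The next lemma is the converse.

\begin{lemma}\label{nec}
Let $\partial\Omega$ be $C^1$. If $N(1,\rho)<\infty$ for every $0\le\rho\in L^{Q-1}(P)$, then \eqref{T} holds.
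\end{lemma}

\begin{proof}
Let $\mathcal B=\{u\in\Lip(\bar\Omega):\E(u)+\|u\|^2_{L^2(P)}\le1\}$. Suppose that $\int\rho u^2dP$ is unbounded on $\mathcal B$ for some such $\rho$. Then there are $u_l$ with $\int\rho u_l^2dP=1$ and $\E(u_l)+\|u_l\|^2_{L^2(P)}\to0$. They tend to zero in measure, hence weakly in $L^2(\rho P)$. Pass to a subsequence whose Gram matrix in $L^2(\rho P)$ is at least half the identity and for which $\sum\E(u_l)<1/2$. Its span shows that $N(1,\rho)=\infty$, a contradiction.

By the uniform boundedness principle, $\{u^2:u\in\mathcal B\}$ is therefore bounded in $L^{q/2}(P)$, the dual of $L^{Q-1}(P)$. This is \eqref{T}.
\end{proof}

\section{Steklov eigenvalues on a Heisenberg cylinder}

The product in $\HH^k$ is $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+x\cdot y')$. Divide $\HH^k$ on the left by the subgroup of integer points with $x_1=0$. The quotient is $\R\times(\R/\mathbb Z)\times\Sigma$, where the first two coordinates are $x_1,y_1$, and $\Sigma$ is the quotient of $\HH^{k-1}$ by its integer points. (For $k=1$, $\Sigma=\R/\mathbb Z$.) In this section $\Omega=\{0<x_1<1\}$, and $\rho$ equals $1$ on $\{x_1=0\}$ and $0$ on $\{x_1=1\}$. Thus $\int\rho^{Q-1}dP=1$.

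\begin{proposition}\label{cyl}
For this domain and weight, $N(\sigma,\rho)\sim\kappa_k\sigma^{2k+1}$, with $\kappa_k$ as in \eqref{kappak}.
\end{proposition}

\begin{proof}
Expand in joint eigenfunctions of $-i\partial_{y_1}$, $-i\partial_z$ and $-\Delta_\Sigma$, with eigenvalues $\eta,\tau\in2\pi\mathbb Z$ and $\lambda\ge0$. For $\tau\ne0$, the operator $-\Delta_\Sigma$ is a Landau Hamiltonian on the torus $\R^{2k-2}/\mathbb Z^{2k-2}$. Its eigenvalues are
\[
\lambda=|\tau|e_\alpha,\qquad e_\alpha=2|\alpha|+k-1,\qquad\alpha\in\mathbb N_0^{k-1},
\]
and each $\alpha$ occurs with multiplicity $(|\tau|/2\pi)^{k-1}$. Every mode contributes exactly one Steklov eigenvalue, namely
\[
\mu'=\min_{v(0)=1}\int_0^1\big(v'(x)^2+W(x)v(x)^2\big)dx,\qquad W(x)=(\eta+\tau x)^2+\lambda .
\]

Let $\mu\ge\mu'$ be the corresponding infimum on $(0,\infty)$. Multiplying the minimizer by $1-x$, we get $\mu\le(1+\eps+C_\eps/\lambda_W)\mu'$ for every $\eps>0$, where $\lambda_W$ is the lowest Neumann eigenvalue of $-d^2/dx^2+W$ on $(0,1)$. Along any sequence of distinct modes, $W\to\infty$ in measure, and so $\lambda_W\to\infty$. Hence $\mu/\mu'\to1$, and it suffices to count the numbers $\mu$.

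For $\tau=0$ we have $\mu=(\eta^2+\lambda)^{1/2}$, and these modes contribute $O(\sigma^{2k-1})$. For $\tau\ne0$, a change of variable gives
\[
\mu=|\tau|^{1/2}f_{e_\alpha}\big(\eta\,|\tau|^{-1/2}\operatorname{sgn}\tau\big).
\]
We claim that $f_e(t)\ge cb$, where $b=(1+e+t^2)^{1/2}$. Indeed, $x^2+e\ge cb^2$ on at least half of the interval $[t,t+1/b]$. If $v\ge1/2$ on this interval, the potential term in \eqref{fe} is at least $cb$. Otherwise the derivative term is at least $b/4$.

Thus $\mu<\sigma$ forces $\eta^2+|\tau|(1+e_\alpha)\le C\sigma^2$. For $\sigma\ge1$, a given $\alpha$ therefore contributes at most $C(1+|\alpha|)^{-k}\sigma^{2k+1}$, and this bound is summable over $\mathbb N_0^{k-1}$. After division by $\sigma^{2k+1}$, the contribution of a fixed $\alpha$ is a Riemann sum with limit
\[
\frac{2}{(2\pi)^{k+1}}\int_\R\int_0^{f_{e_\alpha}(t)^{-2}}\tau^{k-1/2}\,d\tau\,dt
=\frac{4}{(2k+1)(2\pi)^{k+1}}\int_\R f_{e_\alpha}(t)^{-2k-1}dt .
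\]
Dominated convergence in $\alpha$ completes the proof.
\end{proof}

\section{Distribution of eigenvalues on small boundary cylinders}

In this section $\partial\Omega$ is $C^1$, the inequality \eqref{T} holds, and $y\in\partial\Omega$ is a fixed non-characteristic point. Constants may depend on $y$ unless stated otherwise. The word \emph{eventually} means: for all $x\in\partial\Omega$ close enough to $y$ and all small enough $r>0$.

\subsection{The cylinders and the tangent half-space}
Choose an adapted frame near $y$ with $X_1(y)=-\nu(y)$. Write $\xi=(\xi_1,\xi')\in\R^n$, $\delta_a\xi=(a^{w_j}\xi_j)_j$ and $\Pi_a=\delta_a((-1,1)^n)$. Define
\[
\Psi_{x,r}(\xi)=e^{r\xi_1X_1}\exp\Big(\sum_{j\ge2}r^{w_j}\xi_jX_j\Big)x,\qquad U(x,r)=\Psi_{x,r}(\Pi_1).
\]
Then $U(x,ar)=\Psi_{x,r}(\Pi_a)$. We call the sets $U(x,r)$ \emph{cylinders}.

The tangent Carnot group $\G$ is the simply connected group with Lie algebra $\bigoplus_j\D^j_y/\D_y^{j-1}$. Let $\hat X_j$ be its left-invariant field given by the class of $X_j$. The nilpotent approximation theorem for equiregular structures (see \cite{Me}, \cite{Be}) states the following. As $(x,r)\to(y,0)$, the pull-backs of $r^{w_j}X_j$ under $\xi\mapsto\exp(\sum_ir^{w_i}\xi_iX_i)x$ converge in $C^\infty_{\rm loc}$ to the fields $\hat X_j$, written in exponential coordinates.

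The flows of these fields converge as well. Hence, if we identify $\xi\in\R^n$ with the group product $\exp(\sum_{j\ge2}\xi_j\hat X_j)\cdot\exp(\xi_1\hat X_1)$, then
\[
X_j^{x,r}:=r^{w_j}\Psi_{x,r}^*X_j\to\hat X_j,\qquad\omega_{x,r}:=r^{-Q}\Psi_{x,r}^*\omega\to\varpi\,d\xi
\]
in $C^\infty_{\rm loc}$, where $\varpi>0$ is a constant. In these coordinates $X_1^{x,r}=\hat X_1=\partial_1$, Lebesgue measure is a Haar measure, the $\delta_a$ are automorphisms, and $\xi\mapsto\xi_1$ is a homomorphism. Put $\G_+=\{\xi_1>0\}$.

Eventually, the following hold for $\xi\in\bar\Pi_2$.
\begin{enumerate}
\item[(D1)] A horizontal curve of length $tr$, $t\le c$, starting at $\Psi_{x,r}(\xi)$ has Euclidean length at most $Ct$ in the coordinates $\Psi_{x,r}$.
\item[(D2)] If $|\xi-\eta|\le c$, then $d(\Psi_{x,r}(\xi),\Psi_{x,r}(\eta))\le Cr|\xi-\eta|^{1/s}$.
\item[(D3)] $B(x,cr)\subset U(x,r)\subset B(x,Cr)$.
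\end{enumerate}
Here (D1) holds because the fields $X_j^{x,r}$ are bounded on $\Pi_3$. For (D2), the inverse function theorem gives $\eta=\exp(\sum\zeta_jX_j^{x,r})\xi$ with $|\zeta|\le C|\xi-\eta|$, and \eqref{nsw} applies. The inclusions (D3) follow from (D1) and \eqref{nsw}.

The function $r^{-1}\phi\circ\Psi_{x,r}$ vanishes at $0$, and its $j$-th partial derivative is $r^{w_j-1}(X_j\phi(y)+o(1))$. So it converges to $|\nabla\phi(y)|\xi_1$ in $C^1_{\rm loc}$. Consequently, within $\Pi_2$,
\[
\Omega_{x,r}:=\Psi_{x,r}^{-1}(\Omega)=\{\xi_1>g_{x,r}(\xi')\},\qquad
P_{x,r}:=r^{1-Q}\Psi_{x,r}^*P=p_{x,r}(\xi')\,d\xi',
\]
where $g_{x,r}\to0$ and $p_{x,r}\to\varpi$ uniformly. In particular,
\begin{equation}\label{mass}
r^{1-Q}P(U(x,r))\to\beta:=2^{n-1}\varpi .
\end{equation}

Let $\E_{x,r}(u;A)=\int_{\Omega_{x,r}\cap A}\sum_{j\le m}|X_j^{x,r}u|^2d\omega_{x,r}$. On the Lipschitz functions with compact support in $\Pi_1$, consider the two forms
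\[
\E_{x,r}(u;\Pi_1)-R\int u^2dP_{x,r},\qquad
\int_{\G_+}\sum_{j\le m}|\hat X_ju|^2d\xi-R\int u(0,\xi')^2d\xi' .
\]
Denote their indices by $N_{x,r}(R)$ and $\hat N(R)$, respectively. By scaling, $N_{x,r}(tr)$ is the index of $\E(u)-t\int u^2dP$ on the functions supported in $U(x,r)$. Define
\begin{equation}\label{kpm}
\kappa_+(y)=\limsup_{R\to\infty}\frac{\hat N(R)}{\beta R^{Q-1}},\qquad
\kappa_-(y)=\liminf_{R\to\infty}\frac{\hat N(R)}{\beta R^{Q-1}} .
\end{equation}
In Section 6 we show that these numbers coincide. Their common value is $\kappa(y)$.

\subsection{Uniform compactness}
Let $|g|\le\tau$, let $v$ be absolutely continuous on $[g,2\tau]$, and let $A_\tau v$ be its mean over $[\tau,2\tau]$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{oneD}
|v(g)-A_\tau v|^2\le3\tau\int_g^{2\tau}|v'|^2,\qquad
\int_g^\tau v^2\le4\int_\tau^{2\tau}v^2+12\tau^2\int_g^{2\tau}|v'|^2 .
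\end{equation}
We shall apply these inequalities in the variable $\xi_1$.

\begin{lemma}\label{grid}
Let $a\le2$, let $K\subset\G_+\cap\Pi_a$ be compact, and let $\eps>0$. There are finitely many disjoint Euclidean cubes $I$, relatively compact in $\G_+\cap\Pi_a$ and covering $K$, such that eventually
\[
\sum_I\int_I|u-u_I|^2d\xi\le\eps\,\E_{x,r}(u;\Pi_a)
\]
for all Lipschitz $u$. Here $u_I$ is the Lebesgue mean of $u$ over $I$, and the cubes do not depend on $x$ or $r$.
\end{lemma}

\begin{proof}
Let $K'\subset\G_+\cap\Pi_a$ be a compact neighborhood of $K$. Eventually $K'\subset\Omega_{x,r}$. We use the distance $r^{-1}\Psi_{x,r}^*d$. By (D1), for small $t$ all balls of radius $2t$ centered in $K$ lie in $K'$. By (D2), we can fix a Euclidean grid so fine that the cubes meeting $K$ lie in $K'$ and eventually have diameter less than $t$.

Take a maximal $t$-separated subset of $K$. The balls $B$ of radius $2t$ about its points have bounded overlap by \eqref{nsw}, and each cube lies in one of them. By \eqref{jer},
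\[
\sum_I\int_I|u-u_I|^2d\xi\le\sum_B\int_B|u-u_B|^2d\xi\le Ct^2\,\E_{x,r}(u;\Pi_a),
\]
with $C$ independent of $t$. It remains to take $t$ small.
\end{proof}

\begin{lemma}\label{cut}
Let $0<\eps<1/2$, and let $\chi\in C_c^\infty(\Pi_1)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $\Pi_{1-\eps}$. There are finitely many linear functionals, say $m_\eps$ of them, such that eventually every Lipschitz $u$ in their common kernel satisfies
\[
\E_{x,r}(\chi u;\Pi_1)\le(1+\eps)\,\E_{x,r}(u;\Pi_1).
\]
\end{lemma}

\begin{proof}
Choose $a<1$ with $\operatorname{supp}\chi\subset\Pi_a$. By the product rule,
\[
\E_{x,r}(\chi u;\Pi_1)\le(1+\eps/2)\,\E_{x,r}(u;\Pi_1)+C_\eps\int_{\Omega_{x,r}\cap\Pi_a}u^2d\xi .
\]
Let $\tau<a/2$ and $K=\bar\Pi_a\cap\{\xi_1\ge\tau\}$. Eventually $|g_{x,r}|\le\tau$. Then \eqref{oneD} bounds the last integral by $5\int_Ku^2d\xi+C\tau^2\E_{x,r}(u;\Pi_1)$. First take $\tau$ small. Then apply Lemma \ref{grid} to $K$ with a small enough constant, and use the functionals $u\mapsto u_I$.
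\end{proof}

\subsection{Comparison with the tangent half-space}

\begin{lemma}\label{comp}
If $0<R<R'$, then eventually
\[
\hat N(R)\le N_{x,r}(R)\le\hat N(R').
\]
Moreover, $0<\kappa_-(y)\le\kappa_+(y)\le C_0$, with $C_0$ as in \eqref{b1}.
\end{lemma}

\begin{proof}
On a fixed finite-dimensional space of Lipschitz functions, the form defining $N_{x,r}(R)$ converges to $\varpi$ times the form defining $\hat N(R)$. Also, by \eqref{b1} and \eqref{mass},
\[
N_{x,r}(R)\le N(R/r,1_{U(x,r)})\le C_0+C_0(\beta+o(1))R^{Q-1}.
\]
It follows that $\hat N(R)\le C_0+C_0\beta R^{Q-1}$, and that eventually $\hat N(R)\le N_{x,r}(R)$. In particular $\kappa_+(y)\le C_0$.

Next, fix a test function $u$ with nonzero trace on $\{\xi_1=0\}$. Replacing $u$ by $u\circ\delta_a$ multiplies its Rayleigh quotient in $\G_+$ by $a$. Left translation by an element of the subgroup $\{\xi_1=0\}$ does not change this quotient. For large $a$, a maximal packing yields at least $ca^{Q-1}$ such translates of $u\circ\delta_a$ with disjoint supports in $\Pi_1$. Hence $\kappa_-(y)>0$.

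Finally, suppose that $N_{x_l,r_l}(R)\ge h:=\hat N(R')+1$ along a sequence $(x_l,r_l)\to(y,0)$. We use the subscript $l$ in place of $x_l,r_l$. Choose $u_l^1,\dots,u_l^h$, supported in $\Pi_1$ and orthonormal in $L^2(P_l)$, such that
\[
\E_l\Big(\sum_ic_iu_l^i;\Pi_1\Big)\le R|c|^2\qquad(c\in\R^h).
\]
Integration in $\xi_1$ shows that these functions are bounded in $L^2(\Omega_l)$. By Lemma \ref{grid} with $a=2$, a subsequence converges in $L^2_{\rm loc}(\G_+)$ to functions $u^i\in L^2(\G_+)$ that vanish outside $\bar\Pi_1$. The fields converge in $C^1$, so $X_j^lu_l^i\to\hat X_ju^i$ weakly in $L^2_{\rm loc}(\G_+)$ for $j\le m$. Therefore
\[
\varpi\int_{\G_+}\sum_{j\le m}\Big|\hat X_j\sum_ic_iu^i\Big|^2d\xi\le R|c|^2 .
\]
Since $\partial_1u^i\in L^2(\G_+)$, each $u^i$ has a trace on $\{\xi_1=0\}$. By \eqref{oneD}, for large $l$ the traces of $u_l^i$ and $u^i$ are within $C\sqrt\tau$ of $A_\tau u_l^i$ and $A_\tau u^i$ in $L^2(d\xi')$. For fixed $\tau$ we have $A_\tau u_l^i\to A_\tau u^i$. So the traces converge, and those of the $u^i$ are orthonormal in $L^2(\varpi\,d\xi')$.

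Let $\psi_t\in C_c^\infty(\G_+)$ be an approximate identity at $0\in\G$, and put $u^{i,t}(\xi)=\int\psi_t(\eta)\,u^i(\eta\cdot\xi)\,d\eta$. Since $(\eta\cdot\xi)_1=\eta_1+\xi_1$, this function is smooth on a neighborhood of the closed half-space. Left translations commute with the $\hat X_j$. Hence $u^{i,t}\to u^i$ and $\hat X_ju^{i,t}\to\hat X_ju^i$ in $L^2(\G_+)$ for $j\le m$, and the traces converge by \eqref{oneD}.

Fix $1<a<R'/R$. For small $t$, the functions $u^{i,t}\circ\delta_a$ on $\G_+$ extend to Lipschitz functions with compact support in $\Pi_1$. They span an $h$-dimensional space on which the Rayleigh quotient is less than $R'$. This contradicts the definition of $h$.
\end{proof}

\subsection{Packing the boundary with cylinders}

\begin{lemma}\label{pack}
Let $0<\eps<1/2$. There are a neighborhood $V$ of $y$ in $\partial\Omega$, an integer $J$ and a number $0<\theta<1$ with the following property. Let $R_1,\dots,R_J>0$ satisfy $R_{j+1}\le\theta R_j$, and let $E\subset V$ be compact with $P(E)>0$. Then for every large $t$ there are finitely many disjoint cylinders $U(x_i,r_i)$, with $x_i\in E$ and $tr_i\in\{R_1,\dots,R_J\}$, such that each of the numbers
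\[
P\Big(\bigcup_iU(x_i,r_i)\setminus E\Big),\qquad
P\Big(E\setminus\bigcup_iU(x_i,(1-\eps)r_i)\Big),\qquad
\Big|\beta\sum_ir_i^{Q-1}-P(E)\Big|
\]
is at most $C_Q\,\eps P(E)$. The constant $C_Q$ depends only on $Q$.
\end{lemma}

\begin{proof}
Choose $V$ so that, for $x\in V$ and small $r$, (D1) and (D3) hold and
\begin{equation}\label{mass2}
(1-\eps)\beta r^{Q-1}\le P(U(x,r))\le(1+\eps)\beta r^{Q-1}.
\end{equation}
We proceed in $J$ stages. Let $E_j$ be what is left of $E$ after removing the enlargements $U(x_i,(1+\eps)r_i)$ of the cylinders chosen before stage $j$. At stage $j$, choose a maximal disjoint family of cylinders $U(x,R_j/t)$ with $x\in E_j$. By (D1), the distance from $E_j$ to an earlier cylinder $U(x_i,r_i)$ is at least $c\eps r_i$. By (D3), if $\theta$ is a small enough multiple of $\eps$, then all the chosen cylinders are disjoint.

These cylinders lie within distance $O(1/t)$ of the compact set $E$. For large $t$, the first number in the lemma is therefore at most $\eps P(E)$, and
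\[
\sum_iP(U(x_i,r_i))\le(1+\eps)P(E).
\]
By maximality and (D3), the sets $U(x_i,Cr_i)$ from stage $j$ cover $E_j$. By \eqref{mass2}, $P(E_j)$ is at most a constant times the total measure of the cylinders of stage $j$. Summing over $j$ gives $\sum_{j\le J}P(E_j)\le C'P(E)$, with $C'$ independent of $J$. The sets $E_j$ decrease, so for $J\ge C'/\eps$ we have
\[
P\Big(E\setminus\bigcup_iU(x_i,(1+\eps)r_i)\Big)\le P(E_J)\le\eps P(E).
\]
Together with \eqref{mass2}, these estimates give
\[
\frac{1-\eps}{(1+\eps)^Q}P(E)\le\beta\sum_ir_i^{Q-1}\le\frac{1+\eps}{1-\eps}P(E).
\]
This bounds the third number. The second is at most
$\eps P(E)+\big((1+\eps)^Q-(1-\eps)^Q\big)\beta\sum_ir_i^{Q-1}$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{crit}]
The second assertion is Lemma \ref{nec}, so assume \eqref{T}. Let $\underline A(\rho)$ and $\overline A(\rho)$ be the lower and upper limits of $\sigma^{1-Q}N(\sigma,\rho)$, and put $I(\rho)=\int\rho^{Q-1}dP$. Below, $C$ depends only on $Q$ and $C_0$. Fix $0<\eps<2^{-Q}$.

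\smallskip
a) \emph{Choice of scales.} For each non-characteristic point $y$, take $J$ and $\theta$ from Lemma \ref{pack}, and $\chi$ and $m_\eps$ from Lemma \ref{cut}. By \eqref{kpm}, there are two sequences $R_1^\pm,\dots,R_J^\pm$ with $R^\pm_{j+1}\le\theta R^\pm_j$ such that
\begin{equation}\label{scales}
\begin{aligned}
\hat N(R_j^+)&\ge(\kappa_+(y)-\eps)\,\beta\,(R_j^+)^{Q-1},\\
m_\eps+\hat N(R_j^-)&\le(\kappa_-(y)+\eps)\,\beta\,(R_j^-)^{Q-1}.
\end{aligned}
\end{equation}
Now choose an open neighborhood $V_y$ of $y$ in $\partial\Omega$, free of characteristic points, on which Lemmas \ref{cut} and \ref{pack} apply. By Lemma \ref{comp}, we may also require that, for $x\in V_y$, small $r$ and all $j$,
\begin{equation}\label{scales2}
N_{x,r}(R_j^+)\ge\hat N(R_j^+),\qquad N_{x,r}\big(R_j^-/(1+\eps)\big)\le\hat N(R_j^-).
\end{equation}

Call a weight \emph{simple} if it is a finite sum $\rho=\sum_l\rho_l1_{E_l}$, where $\rho_l>0$ and the $E_l\subset V_{y_l}$ are disjoint compact sets of positive measure. For such a weight put
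\[
S_\pm=\sum_l\kappa_\pm(y_l)\,\rho_l^{Q-1}P(E_l).
\]
We claim that
\begin{equation}\label{sandwich}
S_+-C\eps^{1/Q}I(\rho)\le\underline A(\rho)\le\overline A(\rho)\le S_-+C\eps^{1/Q}I(\rho).
\end{equation}

\smallskip
b) \emph{Lower bound.} Apply Lemma \ref{pack} to each $E_l$, with $t=\sigma\rho_l$ and the scales $R_j^+$ belonging to $y_l$. For large $\sigma$, all the resulting cylinders are disjoint. Let $\rho^+$ equal $\rho_l$ on the cylinders belonging to $E_l$, and $0$ elsewhere. Test functions supported in different cylinders are orthogonal for both forms in \eqref{count}. Hence \eqref{scales}, \eqref{scales2} and Lemma \ref{pack} give
\[
N(\sigma,\rho^+)\ge\sum_l\sum_iN_{x_i,r_i}(\sigma\rho_lr_i)\ge\sigma^{Q-1}\big(S_+-C\eps I(\rho)\big),
\]
where the inner sum runs over the cylinders belonging to $E_l$. Also $I((\rho^+-\rho)_+)\le C\eps I(\rho)$. The first inequality in \eqref{sandwich} now follows from \eqref{b2} with $\vartheta=\eps^{1/Q}$.

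\smallskip
c) \emph{Upper bound.} Repeat the packing with the scales $R_j^-$. Let $\rho^-$ equal $\rho_l$ on the smaller cylinders $U(x_i,(1-\eps)r_i)$ belonging to $E_l$, and $0$ elsewhere. Put $\chi_i=\chi\circ\Psi_{x_i,r_i}^{-1}$.

Let $L$ be a finite-dimensional space on which $\E(u)<(1+\eps)^{-2}\sigma\int\rho^-u^2dP$ for $u\ne0$. Let $L'\subset L$ be the subspace on which the functionals of Lemma \ref{cut} vanish in every cylinder. Since the cylinders are disjoint, every nonzero $u\in L'$ satisfies
\[
\sum_l\sum_i\E(\chi_iu)\le(1+\eps)\E(u)<\sum_l\sum_i\frac{\sigma\rho_l}{1+\eps}\int(\chi_iu)^2dP .
\]
By the subadditivity of the index, $\dim L'\le\sum_l\sum_iN_{x_i,r_i}(\sigma\rho_lr_i/(1+\eps))$. Each cylinder belonging to $E_l$ adds at most $m_\eps(y_l)$ to the codimension of $L'$. Thus \eqref{scales}, \eqref{scales2} and Lemma \ref{pack} give
\[
N\big((1+\eps)^{-2}\sigma,\rho^-\big)\le\sigma^{Q-1}\big(S_-+C\eps I(\rho)\big).
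\]
Since $I((\rho-\rho^-)_+)\le C\eps I(\rho)$, the last inequality in \eqref{sandwich} follows from \eqref{b2}, again with $\vartheta=\eps^{1/Q}$.

\smallskip
d) \emph{The density.} Apply \eqref{sandwich} to $\rho=1_E$ with $E\subset V_y$. This gives $\kappa_+(y)\le\kappa_-(y)+C\eps^{1/Q}$. As $\eps$ is arbitrary, the limit
\begin{equation}\label{kappa}
\kappa(y)=\lim_{R\to\infty}\frac{\hat N(R)}{\beta R^{Q-1}}
\end{equation}
exists, and it lies in $(0,C_0]$ by Lemma \ref{comp}. If $y'\in V_y$, take $E\subset V_y\cap V_{y'}$ and apply \eqref{sandwich} with each of the two base points. We get $|\kappa(y)-\kappa(y')|\le C\eps^{1/Q}$. Thus $\kappa$ is continuous.

The frame at each point was chosen arbitrarily. By continuity, changing it at one point cannot change the value of $\kappa$ there. So \eqref{kappa} depends only on the tangent group, its metric and Haar measure, and $\nu(y)$.

\smallskip
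e) \emph{General weights.} By \eqref{sandwich} and d), for simple $\rho$ both $\underline A(\rho)$ and $\overline A(\rho)$ are within $C\eps^{1/Q}I(\rho)$ of $\int\kappa\rho^{Q-1}dP$. The measure $P$ is carried by the non-characteristic set, which is covered by countably many $V_y$. By inner regularity, simple weights are dense among the non-negative elements of $L^{Q-1}(P)$. By \eqref{b1} and \eqref{b2}, the functionals $\underline A$ and $\overline A$ are continuous in this norm. The estimate therefore holds for every $0\le\rho\in L^{Q-1}(P)$. Letting $\eps\to0$ proves \eqref{weyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{trace} with Theorem \ref{crit}.
\end{proof}

It has long been known that smooth domains can behave like cusps in higher step (see \cite{Je}, \cite{MM}). The next proof measures the effect on the Steklov quotient.

\begin{proof}[Proof of Theorem \ref{cusp}]
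Let $p$ be cuspidal, and let $X_1,\dots,X_m$ be an orthonormal frame near $p$. Choose coordinates centered at $p$ in which $X_i(0)=\partial_i$ and $d\phi(0)=dx_n$. Write $X_ix_n=\sum_{j\le n}a_{ij}x_j+O(|x|^2)$. Since $\D_p^2\subset T_p\partial\Omega$, we have $a_{ij}=a_{ji}$ for $i,j\le m$. Hence, for any $A>0$, the function
\[
z=x_n-\frac12\sum_{i,j\le m}a_{ij}x_ix_j-\sum_{i\le m<j}a_{ij}x_ix_j+A\sum_{j>m}x_j^2
\]
satisfies $|\nabla z|=O(|x|^2)$.

The function $z-\phi$ and its differential vanish at $0$. The restriction of its Hessian to $\D_p$ is $-H_p$, which is positive definite. For large $A$ the whole Hessian is positive definite. Consequently $z\ge c|x|^2$ on $\bar\Omega$ near $p$.

Take $g\in C_c^\infty((1,4))$ with $g=1$ on $[2,3]$. For small $h>0$, put $u_h=g(z/h^2)$ near $p$ in $\bar\Omega$, and extend it by zero. Its support lies in $\{|x|\le Ch,\ h^2<z<4h^2\}$. This set has volume $O(h^{n+1})$, and $|\nabla u_h|\le C$ on it. Thus
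\[
\E(u_h)\le Ch^{n+1}.
\]
Parametrize $\partial\Omega$ by $x'=(x_1,\dots,x_{n-1})$. On $\partial\Omega$ we have $z=F(x')+o(|x'|^2)$, where $F$ is a positive definite quadratic form. Also $(X_i\phi)_{i\le m}=\mathcal Lx'+o(|x'|)$, where the linear map $\mathcal L$ is nonzero because $H_p\ne0$. Rescaling $x'$ by $h$, we obtain
\[
\liminf_{h\to0}h^{-n}\int u_h^2\,dP\ge c\int_{\{2<F<3\}}|\mathcal Lx'|\,dx'>0 .
\]
So the Rayleigh quotient of $u_h$ is $O(h)$. The functions $u_{2^{-j}}$ have disjoint supports, and therefore $N(\sigma,1)=\infty$ for every $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
(i) If $s\le2$, apply Theorem \ref{main}. If $s\ge3$, choose coordinates centered at any point $p$ such that $\D_p^2\subset\{x_n=0\}$. The small coordinate ball defined by $\phi=x_n-|x|^2/(2r)$ has $p$ on its boundary. There
\[
H_p(V,W)=VWx_n(p)-r^{-1}V(p)\cdot W(p),
\]
where the dot is the Euclidean product. For small $r$ the point $p$ is cuspidal, and Theorem \ref{cusp} applies.

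(ii) If $\phi_l\to\phi$ in $C^2$, then any limit of weakly cuspidal points for $\phi_l$ is weakly cuspidal for $\phi$. So the absence of such points is an open condition, and Theorem \ref{main} gives one implication. Conversely, let $p$ be weakly cuspidal. Subtract from $\phi$ a small positive multiple of a smooth compactly supported function that equals $|x|^2$ in coordinates near $p$. This makes $p$ cuspidal, and Theorem \ref{cusp} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heis}]
The unitary group acts on $\HH^k$ by volume-preserving isometric automorphisms, and the action on unit horizontal vectors at the identity is transitive. Hence $\kappa$ is one and the same constant for all $C^{1,1}$ domains in $\HH^k$ and in the quotient considered in Section 4. By Theorem \ref{main} and Proposition \ref{cyl}, this constant is $\kappa_k$. Thus $N(\sigma,1)\sim\kappa_kP(\partial\Omega)\sigma^{2k+1}$, and the asymptotic formula for $\sigma_j$ follows by inversion.
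\end{proof}

\begin{remark}
In Theorem \ref{main}(a), the class $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ for any $0<\alpha<1$. Take a domain in $\HH^k$ that coincides with $\{z>|(x,y)|^{1+\alpha}\}$ near the origin, and put $u_h=g(z/h^{1+\alpha})$, with $g$ as above. Then $\E(u_h)\le Ch^{2k+1-\alpha}$, while $\int u_h^2dP$ and $\int|u_h|^qdP$ are both comparable to $h^{2k+\alpha}$. Since $2/q=2k/(2k+1)$, the left side of \eqref{T} is much larger than $h^{2k}$, and the right side is much smaller. By Theorem \ref{crit}, $N(1,\rho)=\infty$ for some $0\le\rho\in L^{Q-1}(P)$.
\end{remark}

\begin{remark}
Suppose that a $C^2$ domain has weakly cuspidal points but no cuspidal ones. Theorem \ref{crit} reduces the validity of \eqref{weyl} for all weights to the inequality \eqref{T}. We do not give a geometric test for \eqref{T} in this borderline case.
\end{remark}

\end{document}
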